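# Exponential families with efficient score matching: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forbes and Lauritzen proved that score matching coincides with maximum likelihood in Gaussian linear concentration models that form a Jordan algebra. We prove that Jordan structure is also necessary, without assuming normality or any particular form of score matching. An exponential family admits an efficient strictly proper scoring rule that is quadratic in the natural parameter if and only if it is built, in an explicit way, from a normal vector and an independent Wishart variable on a Euclidean Jordan algebra. We determine all such rules. We also determine all families on $\mathbb R^p$ with smooth sufficient statistic for which Hyvärinen's original estimator is efficient.

## 1. Introduction and results

### 1.1 Setting

Let $E$ be a Euclidean space of dimension $d\ge1$. Let $t$ be a measurable map from a $\sigma$-finite measure space $(\mathcal X,\mu)$ to $E$, not almost everywhere contained in an affine hyperplane. Consider the exponential family
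$$P_\theta=e^{-\langle\theta,t\rangle-a(\theta)}\mu,\qquad \theta\in\Theta=\operatorname{int}\{a<\infty\}\neq\emptyset .$$
Write $m(\theta)=\mathbb E_\theta t=-\nabla a(\theta)$ and $\Sigma(\theta)=\nabla^2a(\theta)$. The maximum likelihood estimator (MLE) $\hat\theta_n$ is the solution in $\Theta$ of $m(\theta)=\bar t_n$, when there is one.

A **quadratic rule** is a loss
$$S(x,\theta)=\tfrac12\langle\theta,A(x)\theta\rangle+\langle c(x),\theta\rangle,$$
taken modulo functions of $x$ alone. We require that $A(x)$ is symmetric, that $A$ and $c$ are integrable under every $P_\theta$, and that $S$ is strictly proper on the family. With $\psi_\theta=A\theta+c$, the last condition means
$$\mathbb E_\theta\psi_\theta=0,\qquad \bar A(\theta):=\mathbb E_\theta A\succ0\qquad(\theta\in\Theta).\tag{1}$$
The estimator of the rule is $\check\theta_n=-A_n^{-1}c_n$, where $A_n,c_n$ are sample averages. It *exists* when $A_n$ is invertible. The rule is *efficient at* $\theta$ if $\sqrt n(\check\theta_n-\theta)\to N(0,\Sigma(\theta)^{-1})$ in law under $P_\theta$. It is *efficient* if this holds for all $\theta\in\Theta$.

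Hyvärinen's score $\frac12|\nabla\log p_\theta|^2+\Delta\log p_\theta$ [8] is a quadratic rule under the usual integrability and boundary conditions. So are its versions with scalar or matrix weights, on constrained domains and on manifolds [3, 12, 17, 18].

### 1.2 Previous results

Write $K\bullet B=(KB+BK)/2$ for symmetric matrices.

- Hyvärinen [8] showed that score matching gives the MLE in the full normal family.
- Forbes and Lauritzen [7, Theorem 1] proved the same for the models $N(0,K^{-1})$, $K\in L$, when the subspace $L$ is closed under $\bullet$. These are the models of Jensen [9].
- Koehler, Heckett and Risteski [10] and Qin and Risteski [15] bounded the loss of efficiency using functional inequalities. Kume and Walker [11] combined several weights to reduce the variance.
- Nagai and Yano [13, Theorem 3] proved that score matching is efficient at a given parameter exactly when the Fisher scores and the Wasserstein scores span the same space. In [14] they extended this criterion to a large class of scoring rules. In [13] they also gave the efficient non-normal example $x^{2\beta}e^{-\theta x^2}$, and noted that it contradicts part of [1, Theorem 13.5].

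The criteria of [13, 14] are the strongest results I know on exact efficiency. They test a given rule in a given model. This paper determines which exponential families and which quadratic rules pass the test.

### 1.3 New results

We use the standard theory of Euclidean Jordan algebras [6]. Fix the following data, in which $J$ or $U$ may be zero.

- A Euclidean Jordan algebra $J=\bigoplus_iJ_i$ with simple ideals $J_i$, product $\circ$, unit $e=\sum e_i$, open symmetric cone $\Omega$, trace $\operatorname{tr}$ and determinants $\det_i$.
- A Euclidean space $U$ and a linear map $\rho:J\to\operatorname{Sym}(U)$ with $\rho(h\circ k)=\rho(h)\bullet\rho(k)$. The projection $\rho(e)$ need not be the identity.
- Numbers $\alpha_i>0$.

**Definition.** An exponential family is a **Jordan family** if, after an invertible affine change of parameter and the addition of an affine function to $a$, we have $\Theta=\{(k,u)\in J\oplus U:e+k\in\Omega\}$ and
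$$a(k,u)=-\sum_i\alpha_i\log\det\nolimits_i(e_i+k_i)+\tfrac12\big\langle u,(I+\rho(k))^{-1}u\big\rangle .\tag{2}$$

Here $I+\rho(k)=(I-\rho(e))+\rho(e+k)$ is positive definite on $\Theta$. Write the sufficient statistic as $(T,Y)$, paired with $(k,u)$ by $\operatorname{tr}(k\circ T)+\langle u,Y\rangle$. Define $Q:U\to J$ and $W$ by
$$\operatorname{tr}(k\circ Q(y))=\tfrac12\langle y,\rho(k)y\rangle,\qquad W=T-Q(Y).$$
Under $P_0$, the vector $Y$ is standard normal and $W$ is an independent, possibly singular, Wishart variable. Proposition 7 proves this and lists the admissible $\alpha_i$.

**Theorem 1.** *The following are equivalent.*

**(a)** *Some quadratic rule is efficient at $d+1$ affinely independent points of $\Theta$.*

**(b)** *For some quadratic rule and every $n$, almost surely, $\check\theta_n$ exists if and only if $\hat\theta_n$ exists, and then the two are equal.*

**(c)** *The family is a Jordan family.*

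*Moreover, a rule satisfying (a) has the following form in a suitable representation (2):*
$$S=\tfrac12\operatorname{tr}\big((e+k)^2\circ W\big)-\sum_i\alpha_i\operatorname{tr}k_i+\tfrac12\langle Z,\Lambda Z\rangle,\qquad Z=(I+\rho(k))Y+u.\tag{3}$$
*Here $\Lambda\in\operatorname{Sym}(U)$ is positive definite and $\Lambda\rho(k)=\frac12\rho(k)$ for all $k$. Every loss (3) is a quadratic rule satisfying (b).*

Nothing is assumed about the sample space, and $A(x)$ need not be positive semidefinite. For the original Hyvärinen score we can also identify the densities.

**Theorem 2.** *Let $t\in C^2(\mathbb R^p;E)$ and let $\mu=e^{b(x)}dx$ on a dense open set $G\subseteq\mathbb R^p$, with $b\in C^2(G)$. Suppose that Hyvärinen's score is a quadratic rule for the family. It is efficient if and only if, after a rigid motion and a splitting $x=(x_1,x_2,x_3)$ into possibly empty blocks, the densities are*
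$$p(x)\propto\exp\big(-\tfrac12x_1^\top Kx_1+w\cdot x_1-\tfrac12x_2^\top K_0x_2+v\cdot x_2+h(x)\big),$$
*where:*

- *$K$ ranges over the positive definite elements of a Jordan subalgebra $L\ni I$ of symmetric matrices;*
- *$w$ ranges over a subspace $H$ with $LH\subseteq H$, $v$ is unrestricted, and $K_0\succ0$ is fixed;*
- *$h$ is fixed, and on $G$ we have $\nabla_{x_2}h=0$, $\ w\cdot\nabla_{x_1}h=0$ for $w\in H$, and $(Kx_1)\cdot\nabla_{x_1}h$ is constant for each $K\in L$.*

*If $G=\mathbb R^p$, then $h$ depends only on $x_3$. The family is then normal, apart from an independent block whose law does not depend on the parameter.*

The example of Nagai and Yano is the case $p=1$, $h=2\beta\log|x|$. In the setting of Forbes and Lauritzen we obtain a strong converse to their theorem.

**Corollary 3.** *Let the subspace $L\subseteq\operatorname{Sym}(p)$ contain a positive definite matrix, and consider the model $N(0,K^{-1})$, $K\in L$, $K\succ0$.*

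1. *Hyvärinen's score is efficient at $K$ if and only if $K\bullet L\subseteq L$.*
2. *If $L$ is not a Jordan subalgebra, then for every $n\geq p$ Hyvärinen's estimator almost surely differs from the MLE.*
3. *An efficient quadratic rule exists if and only if $\gamma L\gamma^\top$ is a Jordan subalgebra for some invertible $\gamma$. If $I\in L$, this holds if and only if $L$ itself is one.*

*In particular, a Gaussian graphical model has an efficient quadratic rule exactly when its graph is a disjoint union of complete graphs.*

**Corollary 4.** *In each of the following cases, every quadratic rule is inefficient at all parameters outside some affine hyperplane.*

1. *$\Theta$ contains a line in a direction $\eta$ for which $\langle\eta,t\rangle$ is not normal. This covers all families with bounded $t$, such as the von Mises–Fisher and Bingham families. It also covers normal laws with unknown mean truncated to an orthant.*
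2. *The mean map $m$ is not rational. This covers the Dirichlet family and the gamma family with unknown shape.*
3. *$d=1$ and the laws of $t$ are not, up to an affine map, a normal location family or a gamma scale family.*

So in these families no fixed choice of weight makes score matching efficient. Procedures that estimate the weight from the data are not covered by this statement.

## 2. Efficiency at one parameter

The next lemma is the equality case of the information inequality. For the rules studied in [13, 14], it is the criterion of those papers. We include a proof.

**Lemma 5.** *Every quadratic rule satisfies $\operatorname{Cov}_\theta(\psi_\theta,t)=\bar A(\theta)$. It is efficient at $\theta$ if and only if $\psi_\theta$ is almost surely an affine function of $t$.*

*Proof.* By (1), $\mathbb E_{\theta'}\psi_\theta=-\bar A(\theta')(\theta'-\theta)$. Differentiating at $\theta'=\theta$ gives the covariance identity. Differentiation under the integral is allowed because $A$ and $c$ are integrable throughout the open set $\Theta$.

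We have
$$\sqrt n(\check\theta_n-\theta)=-A_n^{-1}n^{-1/2}\sum_j\psi_\theta(X_j),\qquad A_n\to\bar A(\theta).$$
By the central limit theorem and its converse, there is a normal limit if and only if $\psi_\theta\in L^2(P_\theta)$. In that case put
$$r=\bar A(\theta)^{-1}\psi_\theta-\Sigma(\theta)^{-1}(t-m(\theta)).$$
This vector is centred and uncorrelated with $t$, so the limiting covariance is $\Sigma(\theta)^{-1}+\operatorname{Cov}_\theta(r)$. Finally, $r=0$ exactly when $\psi_\theta$ is affine in $t$. ∎

Since $\psi_\theta$ is affine in $\theta$, the points of efficiency form the intersection of $\Theta$ with an affine subspace, possibly empty. A rule therefore satisfies (a) exactly when both $A$ and $c$ are affine functions of $t$.

## 3. A criterion for an algebra to be Jordan

For a commutative algebra write $M(\eta)\xi=\eta\circ\xi$ and $\eta^2=\eta\circ\eta$. We write $\operatorname{Tr}$ and $\operatorname{Det}$ for the trace and determinant of operators.

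**Proposition 6.** *Let $J$ be a finite-dimensional real vector space with a commutative bilinear product. Let $C\subset J$ be a closed convex cone with nonempty interior and $C\cap-C=\{0\}$. Suppose that*

1. *$\eta^2\in C\setminus\{0\}$ for all $\eta\ne0$;*
2. *$e^{M(\eta)}C=C$ for all $\eta$.*

*Then $J$ is a Euclidean Jordan algebra with unit, and $C$ is its cone of squares.*

The proof uses the characteristic function of a cone, as in the Koecher–Vinberg theory [6]. We do not assume self-duality, a unit or an associative inner product. Related conditions occur for the diffusion coefficients of affine processes on cones [5].

*Proof.* Assume $J\neq0$. Let $C^*$ be the dual cone, and put $F(x)=\log\int_{C^*}e^{-y(x)}dy$ for $x\in\operatorname{int}C$. We use three standard facts [6, §I.3]:

- $F$ is analytic with positive definite Hessian $B_x$;
- $F(\gamma x)=F(x)-\log|\operatorname{Det}\gamma|$ for every linear automorphism $\gamma$ of $C$;
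- $x\mapsto x^*=-DF(x)$ is a bijection from $\operatorname{int}C$ onto $\operatorname{int}C^*$.

Put $\tau(\eta)=\operatorname{Tr}M(\eta)$. Differentiate the second fact along the group $e^{sM(\eta)}$ and along dilations, and then differentiate in $x$. This gives
$$x^*(\eta\circ x)=\tau(\eta),\qquad B_x(\eta\circ x,\xi)=x^*(\eta\circ\xi),\qquad B_x(x,\xi)=x^*(\xi).\tag{4}$$

*The functional $\tau$ lies in $\operatorname{int}C^*$.* Fix $y_0\in\operatorname{int}C^*$. The probability measure on $C^*$ with density proportional to $e^{-y(x)}$ has mean $x^*$. For $s\geq0$ it gives mass $e^{-sy_0(x)}$ to $C^*+sy_0$, and on that set $y(x^2)\ge s\,y_0(x^2)$. Integrating over $s$,
$$\tau(x)=x^*(x^2)\ge y_0(x^2)/y_0(x).$$
The resulting bound on $\tau(x)$ extends by continuity to $C\setminus\{0\}$. There the right side is positive by hypothesis 1.

*There is a unit.* Choose $e\in\operatorname{int}C$ with $e^*=\tau$, and put $B=B_e$. By (4), $M(e)$ is $B$-symmetric and
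$$B(e^2,\xi)=\tau(e\circ\xi)=\tau(\xi)=B(e,\xi).$$
Thus $e^2=e$. The maps $\exp s(M(e)-I)$ are automorphisms of $C$ fixing $e$, so they preserve $B$. Hence $M(e)-I$ is both skew and symmetric, and $M(e)=I$.

*The form $B$ is associative.* Differentiate the second identity of (4) at $e$ in the direction $\zeta$:
$$D^3F(e)[\eta,\xi,\zeta]+B(\eta\circ\zeta,\xi)=-B(\eta\circ\xi,\zeta).$$
The first and last terms are symmetric in $\eta,\xi$. Therefore every $M(\zeta)$ is $B$-symmetric.

*The Jordan identity holds.* Identify $J^*$ with $J$ through $B$. The first identity of (4) becomes $x\circ x^*=e$. So for small $z$,
$$(e-z)^*=\sum_{j\ge0}M(z)^je .$$
The left side is a gradient field in $z$, so each homogeneous term has a symmetric Jacobian. The term of degree four is $z\circ(z\circ z^2)$, with Jacobian
$$M(z\circ z^2)+M(z)M(z^2)+2M(z)^3.$$
Hence $M(z)M(z^2)$ is symmetric, that is, $M(z)M(z^2)=M(z^2)M(z)$. This is the Jordan identity.

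Finally, $C$ contains all squares. If $x\in\operatorname{int}C$, then $B_x(M(x)\eta,\eta)=x^*(\eta^2)>0$ for $\eta\neq0$, so $M(x)$ has positive eigenvalues. The spectral values of $x$ are among these, so $x$ is a square. The cone of squares is closed, and therefore equals $C$. ∎

## 4. Proof of Theorem 1: necessity

Assume (a). By Section 2 we may write $A=A(t)$ and $c=c(t)$ with affine maps on $E$. Translate the parameter so that $0\in\Theta$. Define a commutative product on $E$, operators $\Lambda_\theta$ and scalars $\ell_\eta(\theta)$ by
$$\langle\eta,A(t)\xi\rangle=\langle\eta\circ\xi,t\rangle+\langle\eta,A(0)\xi\rangle,\qquad 
\langle\psi_\theta,\eta\rangle=\langle\Lambda_\theta\eta,t\rangle+\ell_\eta(\theta).$$
Then $\Lambda_\theta=\Lambda_0+M(\theta)$, and $\ell_\eta$ is affine. Let $g_\theta(\eta,\xi)=\langle\eta,\Sigma(\theta)\xi\rangle$ be the Fisher metric. By (1) and Lemma 5, for $\theta\in\Theta$,
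$$Da(\theta)[\Lambda_\theta\eta]=\ell_\eta(\theta),\qquad g_\theta(\Lambda_\theta\eta,\xi)=\langle\eta,\bar A(\theta)\xi\rangle .\tag{5}$$
In particular, $\Lambda_\theta$ is $g_\theta$-symmetric with positive eigenvalues for every $\theta\in\Theta$.

We will twice use the following observation. As long as $\theta+s\eta^2\in\Theta$, the function $\phi(s)=\langle\eta,\bar A(\theta+s\eta^2)\eta\rangle$ satisfies
$$\phi(s)>0,\qquad \phi'(s)=-g_{\theta+s\eta^2}(\eta^2,\eta^2).\tag{6}$$
This follows from $\bar A=A\circ m$ and $Dm=-\Sigma$.

### Step 1. The family is homogeneous

We show that the family is invariant under a transitive affine group. Invariant families were studied by Casalis [4].

Consider the affine vector field $X_\eta(\theta)=\Lambda_\theta\eta=\Lambda_0\eta+M(\eta)\theta$. Its flow $\Phi_s$ consists of affine maps of $E$ with linear parts $e^{sM(\eta)}$. By (5), for $\theta$ near $0$ and small $|s|$,
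$$a(\Phi_s\theta)=a(\theta)+\int_0^s\ell_\eta(\Phi_r\theta)\,dr .$$
The integral is affine in $\theta$. The exponentials of the two sides are therefore Laplace transforms of positive measures. They are finite and equal on an open set, so the measures coincide, and the identity holds for all $\theta\in E$.

Thus $\Phi_s$ preserves $\Theta$ and the Fisher metric for small $|s|$, and hence for all $s$. The vectors $X_\eta(\theta)$ span $E$ at each $\theta\in\Theta$. So the group generated by these flows has open orbits, and it is transitive because $\Theta$ is connected. A homogeneous Riemannian manifold is complete, so $(\Theta,g)$ is complete.

### Step 2. The recession cone contains all squares and spans $E$

Let $R=\{\zeta:\Theta+s\zeta\subseteq\Theta\text{ for all }s\ge0\}$. Since $\Theta$ is open and convex, $R$ is a closed convex cone, and $\zeta\in R$ as soon as $\Theta$ contains one ray in direction $\zeta$ [16, §8]. By Step 1, $e^{M(\eta)}R=R$ for all $\eta$.

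Suppose that the ray $s\eta^2$, $s\geq0$, leaves $\Theta$ at a finite time $s_0$. By (6),
$$\int_0^{s_0}g_{s\eta^2}(\eta^2,\eta^2)\,ds\le\phi(0).$$
By Cauchy–Schwarz the segment has finite length, which contradicts completeness. So every square lies in $R$.

Suppose next that some $\nu\ne0$ is orthogonal to $R$. Then $\nu$ is orthogonal to all products, so $A(m(0)-s\nu)=A(m(0))$. The map $m$ is a local diffeomorphism, and by (1) its inverse is $y\mapsto-A(y)^{-1}c(y)$. As $c$ is affine, there is $u\in E$ with
$$m(su)=m(0)-s\nu\qquad\text{for small }|s|.$$
Differentiating gives $\Sigma(0)u=\nu$, so $\langle u,\nu\rangle>0$. Also $s\mapsto a(su)$ is a quadratic polynomial near $0$. Hence $\langle u,t\rangle$ is normal under $P_0$, and $a(su)<\infty$ for all real $s$. By convexity $\mathbb Ru\subset\Theta$. Then $u\in R$, contradicting $\langle u,\nu\rangle>0$. So $R$ spans $E$.

### Step 3. The quotient is a Jordan algebra

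The subspace $U=R\cap-R$ is invariant under every $M(\eta)$, so it is an ideal. Put
$$J=E/U,\qquad C=R/U,\qquad \bar\Theta=\Theta/U.$$
The cone $C$ is closed and pointed, and has nonempty interior. It is the recession cone of $\bar\Theta$, which therefore contains no line. The flows of Step 1 descend to $J$ and preserve $\bar\Theta$. To apply Proposition 6 it remains to show that $\eta^2\in U$ implies $\eta\in U$.

If $\eta\circ E\subseteq U$, then $X_\eta$ induces a constant vector field on $J$. Since $\bar\Theta$ contains no line, this field vanishes, so $\Lambda_0\eta\in U$. This applies to every $\eta\in U$, and $\Lambda_0$ is invertible, so $\Lambda_0U=U$. Consequently $\eta\circ E\subseteq U$ implies $\eta\in U$.

Now suppose $\eta^2\in U$. Expanding $(\xi+s\eta)^2$ gives $\xi^2+2s\,\eta\circ\xi\in R$ for all real $s$. Dividing by $|s|$ and letting $s\to\pm\infty$ gives $\eta\circ\xi\in U$ for all $\xi$. Hence $\eta\in U$.

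By Proposition 6, $J$ is a Euclidean Jordan algebra with unit $e$, and $\Omega=\operatorname{int}C$.

Take $\eta$ with image $e$. It induces the vector field $\bar\theta\mapsto\bar\theta-\bar\theta_*$ for some $\bar\theta_*\in J$. So $\bar\Theta$ is invariant under dilations about $\bar\theta_*$, and therefore $\bar\Theta=\bar\theta_*+\Omega$. All the flows fix the vertex $\bar\theta_*$. Thus, for every $\eta$, the field induced by $X_\eta$ is $\bar\eta\circ(\bar\theta-\bar\theta_*)$.

Move the origin to a point of $\Theta$ lying over $\bar\theta_*+e$. This does not change the product. Writing $\Lambda$ for the new $\Lambda_0$, we have
$$\bar\Theta=\Omega-e,\qquad \Lambda\eta\equiv\eta\pmod U .$$

### Step 4. The algebra splits

Use $g_0$ as the inner product on $E$, with the corresponding linear change of $t$. Centre $t$ under $P_0$ and normalise $a(0)=0$. Then $A(0)=\Lambda$ is symmetric and $c(0)=0$. The first identity of (5) and the rule become
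$$Da(\theta)[\Lambda\eta+\theta\circ\eta]=\langle\Lambda\theta,\eta\rangle,\tag{7}$$
$$S=\tfrac12\langle\Lambda\theta,\theta\rangle+\langle\tfrac12\theta^2+\Lambda\theta,t\rangle .\tag{8}$$
Let $\kappa=-D^3a(0)$. Comparing the terms of degree two in (7) and polarising gives
$$\kappa(\Lambda\eta,\xi,\zeta)=\langle\eta\circ\xi,\zeta\rangle+\langle\eta\circ\zeta,\xi\rangle .\tag{9}$$
Adding two instances of (9) and subtracting a third gives
$$2\langle\eta\circ\xi,\zeta\rangle=\kappa(\Lambda\eta,\xi,\zeta)+\kappa(\eta,\Lambda\xi,\zeta)-\kappa(\eta,\xi,\Lambda\zeta).\tag{10}$$
The symmetric operator $\Lambda$ preserves $U$ and is the identity modulo $U$. So it is the identity on $U^\perp$. Below, $h,k,l\in U^\perp$ and $u,v\in U$.

*The space $U^\perp$ is a subalgebra.* Since $U$ is an ideal, (10) gives $0=2\langle u\circ h,k\rangle=\kappa(\Lambda u,h,k)$. So $\kappa(U,U^\perp,U^\perp)=0$, and then (10) gives $\langle h\circ k,u\rangle=0$. We identify $U^\perp$ with $J$.

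By (10), $2\langle h\circ k,l\rangle=\kappa(h,k,l)$, so the inner product on $J$ is associative. For an associative inner product the simple ideals are orthogonal, and on each it is a multiple of the trace form [6, Proposition III.4.1]. Hence
$$\langle h,k\rangle=\sum_i\alpha_i\operatorname{tr}(h_i\circ k_i),\qquad\alpha_i>0 .$$

*The action of $J$ on $U$.* Define $\rho(k)\in\operatorname{Sym}(U)$ by $\langle\rho(k)u,v\rangle=\kappa(k,u,v)$. Applying (9) to $(u,k,v)$ and to $(k,u,v)$ gives, on $U$,
$$M(k)=\rho(k)\Lambda,\qquad \rho(k)=\rho(k)\Lambda+\Lambda\rho(k).$$
Let $k\in C$. Then $sk\in\Theta$ for $s\ge0$, so $M(k)=\lim_{s\to\infty}s^{-1}\Lambda_{sk}$ has nonnegative eigenvalues. Its restriction to $U$ is similar to $\Lambda^{1/2}\rho(k)\Lambda^{1/2}$. Hence $\rho(k)\succeq0$.

If $\Lambda u=\lambda u$, the second identity above gives $(2\lambda-1)\langle\rho(k)u,u\rangle=0$. So either $\lambda=\frac12$ or $\rho(k)u=0$. Eigenvectors of $\Lambda$ span $U$, and $C$ spans $J$. We conclude that
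$$M(k)|_U=\rho(k)\Lambda=\Lambda\rho(k)=\tfrac12\rho(k)\qquad(k\in J).\tag{11}$$

*The product on $U$ is zero.* Let $w=u^2\in U$. The whole line $\mathbb Rw$ lies in $\Theta$, so $\Lambda_{sw}=\Lambda+sM(w)$ has positive eigenvalues for all real $s$. Its trace is affine and positive, hence constant. Its determinant is then a bounded polynomial, hence a positive constant.

By (7), $\Lambda_{sw}^\top m(sw)=-s\Lambda w$, so $m(sw)$ is a polynomial in $s$. The function $\phi$ in (6), for $\eta=u$ and $\theta=0$, is therefore a positive nonincreasing polynomial on $\mathbb R$. It must be constant, and (6) gives $w=0$. By polarisation, $U\circ U=0$.

### Step 5. Computing $a$

Write $\theta=k+u$. Take $\eta=v\in U$ in (7). By Step 4, $\Lambda_\theta v=(I+\rho(k))\Lambda v$. So $I+\rho(k)$ is invertible, and
$$\nabla_ua=(I+\rho(k))^{-1}u=:z,\qquad a(k+u)=a(k)+\tfrac12\langle u,(I+\rho(k))^{-1}u\rangle .$$
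Next take $\eta=h\in J$, for which $\Lambda_\theta h=(e+k)\circ h+\frac12\rho(h)u$. Substituting $u=(I+\rho(k))z$ in (7) gives
$$Da(k)[(e+k)\circ h]+\tfrac12\big\langle z,\big(\rho(h)\rho(k)-\rho(h\circ k)\big)z\big\rangle=\langle k,h\rangle .$$
Here $z$ is arbitrary and $k$ ranges over an open set. It follows that $\rho(h\circ k)=\rho(h)\bullet\rho(k)$ for all $h,k$, and that
$$Da(k)[(e+k)\circ h]=\langle k,h\rangle.$$
On a Euclidean Jordan algebra, $D\log\det(x)[x\circ h]=\operatorname{tr}h$. Hence the function
$$\langle e,k\rangle-\sum_i\alpha_i\log\det\nolimits_i(e_i+k_i)$$
satisfies the same equation. It vanishes at $0$, and $M(e+k)$ is invertible on $J$, so it equals $a(k)$.

Write $t=t_J+Y$ with $t_J\in J$ and $Y\in U$, and define $T$ by $\operatorname{tr}(k\circ T)=\langle k,t_J+e\rangle$. The cumulant function of $(T,Y)$ is (2), which proves (c). The rule (8) becomes
$$S=\operatorname{tr}\big((\tfrac12k^2+k)\circ T\big)-\sum_i\alpha_i\operatorname{tr}k_i+\tfrac12\langle\rho(k)u,Y\rangle+\tfrac12\langle\Lambda u,u\rangle+\langle\Lambda u,Y\rangle .\tag{12}$$
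Expanding (3), using $\rho(k^2)=\rho(k)^2$ and $\Lambda\rho(k)=\frac12\rho(k)$, gives exactly (12) plus $\frac12\operatorname{tr}W+\frac12\langle Y,\Lambda Y\rangle$. The extra term does not depend on the parameter. So the rule has the form (3). ∎

## 5. Sufficiency, and the list of Jordan families

Assume (c), and let $S$ be any loss (3). One exists, since we may take $\Lambda=\frac12I$. Differentiating (2) at $\theta_0=(k_0,u_0)$ gives
$$\mathbb E_{\theta_0}Y=y_0:=-(I+\rho(k_0))^{-1}u_0,\qquad \mathbb E_{\theta_0}T=w_0+Q(y_0),\qquad w_0:=\sum_i\alpha_i(e_i+k_{0,i})^{-1}.\tag{13}$$

The form (12) is affine in $(T,Y)$. So, up to a constant, the expected loss under $\theta_0$ is (3) with $W,Y$ replaced by $w_0,y_0$. Since $w_0\in\Omega$, the function
$$k\mapsto\tfrac12\operatorname{tr}((e+k)^2\circ w_0)-\sum_i\alpha_i\operatorname{tr}k_i$$
is strictly convex. Its gradient $(e+k)\circ w_0-\sum\alpha_ie_i$ vanishes at $k_0$. The remaining term $\frac12\langle Z,\Lambda Z\rangle$ is nonnegative, and for $k=k_0$ it vanishes only at $u=u_0$. Thus $\theta_0$ is the unique minimiser, and (1) holds.

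If $\hat\theta_n$ exists, then $\bar t_n=m(\hat\theta_n)$. Since $A$ and $c$ are affine in $t$, (1) gives $A_n\succ0$ and $A_n\hat\theta_n+c_n=0$. So $\check\theta_n=\hat\theta_n$.

Conversely, suppose that $A_n=A(\bar t_n)$ is invertible. The function (2) tends to infinity at the boundary of $\Theta$, so the family is regular. Hence $m(\Theta)$ is the interior of the closed convex hull of the support of $t$ [2, Theorem 9.2]. Almost surely, then, $\bar t_n=\lim_j m(\theta_j)$ for some $\theta_j=(k_j,u_j)\in\Theta$. It follows that
$$\theta_j=-A(m(\theta_j))^{-1}c(m(\theta_j))\to\check\theta_n.$$
By (13) the inverses $(e+k_j)^{-1}$ stay bounded. So $\check\theta_n\in\Theta$ and $m(\check\theta_n)=\bar t_n$. This proves (b).

Finally, (b) implies (a), because the MLE exists with probability tending to one and is efficient. Theorem 1 is proved. ∎

Let $r_i$ and $\delta_i$ be the rank and Peirce constant of $J_i$, and let $N_i=\operatorname{rank}\rho(e_i)$.

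**Proposition 7.** *A family with cumulant function (2) exists if and only if, for every $i$,*
$$\beta_i:=\alpha_i-\frac{N_i}{2r_i}\in\Big\{0,\frac{\delta_i}2,\dots,\frac{(r_i-1)\delta_i}2\Big\}\cup\Big(\frac{(r_i-1)\delta_i}2,\infty\Big).$$
*Under $P_0$, $Y$ is then standard normal, and $W$ is independent of $Y$ with the Wishart Laplace transform $\varphi(k)=\prod_i\det_i(e_i+k_i)^{-\beta_i}$.*

*Proof.* The ranges of the $\rho(e_i)$ are mutually orthogonal and carry unital representations of the $J_i$. By [6, Proposition IV.4.2],
$$\operatorname{Det}(I+\rho(k))=\prod_i\det\nolimits_i(e_i+k_i)^{N_i/r_i}.$$
For a standard normal vector $Y'$ in $U$, a Gaussian integral now gives
$$e^{a(k,u)}=\varphi(k)\,\mathbb E\,e^{-\operatorname{tr}(k\circ Q(Y'))-\langle u,Y'\rangle}.$$
Suppose that the family exists. Taking $k=0$ shows that $Y$ is standard normal. Uniqueness of Laplace transforms in $u$ then gives $\mathbb E_0[e^{-\operatorname{tr}(k\circ W)}\mid Y]=\varphi(k)$. So $W$ is independent of $Y$ and has transform $\varphi$.

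Conversely, let $W'$ be independent of $Y'$ with transform $\varphi$. Then $(W'+Q(Y'),Y')$ has cumulant function (2). Since (2) blows up at the boundary of the stated $\Theta$, that set is the whole natural parameter space.

By Gindikin's theorem [6, Theorem VII.3.1], $\det_i(e_i+k_i)^{-\beta}$ is the Laplace transform of a probability measure exactly when $\beta$ lies in the displayed set. ∎

*Proof of Corollary 4.* In a Jordan family the directions of lines in $\Theta$ are the vectors $(0,u)$, and $\langle u,Y\rangle$ is normal under every $P_\theta$ by (2). The mean map (13) is rational. For $d=1$, (2) is either $u^2/2$ or $-\alpha\log(1+k)$. So (c) fails in each of the three cases, and hence so does (a). ∎

## 6. Proof of Theorem 2

We need a rigidity property of global solutions of eikonal equations. Its first part is classical.

**Lemma 8.** *Let $f\in C^2(\mathbb R^p)$. If $|\nabla f|$ is constant, then $f$ is affine. If $|\nabla f|^2=f$, then $f=\frac14\operatorname{dist}(\cdot,N)^2$ for an affine subspace $N$.*

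*Proof.* For the first claim we may assume $|\nabla f|=1$. Then $(\nabla^2f)\nabla f=0$, so the gradient curves are straight lines. With $v=\nabla f(x)$ we get $f(x+sv)=f(x)+s$ for all real $s$. As $f$ is 1-Lipschitz,
$$s-|y-x-sv|\le f(y)-f(x)\le-s+|y-x+sv| .$$
Letting $s\to\infty$ gives $f(y)-f(x)=v\cdot(y-x)$.

For the second claim, $r=2\sqrt f$ is 1-Lipschitz and $(\nabla^2f)\nabla f=\frac12\nabla f$. Fix $x$ and put $\pi=x-2\nabla f(x)$, so that $r(x)=|x-\pi|$. Along the gradient curve through $x$, the gradient is multiplied by $e^{s/2}$. The curve is therefore $\pi+e^{s/2}(x-\pi)$, $s\in\mathbb R$. Hence for all $\lambda\ge0$,
$$\nabla f(\pi+\lambda(x-\pi))=\tfrac\lambda2(x-\pi),\qquad r(\pi+\lambda(x-\pi))=\lambda|x-\pi| .\tag{14}$$
In particular $\pi\in N:=\{f=0\}$. For $y\in N$, the Lipschitz bound gives
$$\lambda|x-\pi|\le|\pi+\lambda(x-\pi)-y|.$$
Taking $\lambda=1$ shows that $r=\operatorname{dist}(\cdot,N)$. Letting $\lambda\to\infty$ gives $(y-\pi)\cdot(x-\pi)\le0$. So each $x\notin N$ lies outside a half-space containing $N$, and $N$ is convex.

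Since $\nabla f$ vanishes on the convex set $N$, the Hessian $\nabla^2f(\pi)$ annihilates $y-\pi$ for all $y\in N$. By (14), it maps $x-\pi$ to $\frac12(x-\pi)$. If $x$ lies in the affine hull of $N$, this forces $x=\pi$. So $N$ is affine. ∎

*Necessity in Theorem 2.* Use the representation given by Theorem 1. Put $T_k=\operatorname{tr}(k\circ T)$ and $Y_u=\langle u,Y\rangle$, regarded as $C^2$ functions on $\mathbb R^p$. With $f=T_k+Y_u$, Hyvärinen's score is
$$\tfrac12|\nabla f|^2-\nabla\log p_0\cdot\nabla f-\Delta f.$$
Comparing with (12) gives
$$\nabla T_k\cdot\nabla T_l=T_{k\circ l},\qquad\nabla T_k\cdot\nabla Y_u=\tfrac12Y_{\rho(k)u},\qquad\nabla Y_u\cdot\nabla Y_{u'}=\langle\Lambda u,u'\rangle,\tag{15}$$
$$-\nabla\log p_0\cdot\nabla T_k-\Delta T_k=T_k-\sum_i\alpha_i\operatorname{tr}k_i,\qquad-\nabla\log p_0\cdot\nabla Y_u-\Delta Y_u=Y_{\Lambda u}.\tag{16}$$
By continuity, (16) holds on all of $G$ and (15) on all of $\mathbb R^p$.

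By Lemma 8, each $Y_u$ is affine. Also $T_\epsilon=\frac14\operatorname{dist}(\cdot,N_\epsilon)^2$ for each idempotent $\epsilon\in J$, with $N_\epsilon$ an affine subspace. From $T_e=T_\epsilon+T_{e-\epsilon}$ we get $N_e\subseteq N_\epsilon$. Put the origin in $N_e$, and let $x_1$ be the component of $x$ orthogonal to $N_e$. Idempotents span $J$, so
$$T_k=\tfrac14x_1^\top\sigma(k)x_1$$
for an injective linear map $\sigma$ into symmetric matrices, with $\sigma(e)=I$. By (15), $\sigma(k^2)=\sigma(k)^2$. Thus $L=\sigma(J)$ is a Jordan subalgebra, and its positive definite elements form $\sigma(\Omega)$.

Let $U_1$ and $U_0$ be the range and kernel of the projection $\rho(e)$. Since $\rho(k)=\rho(e)\bullet\rho(k)$, each $\rho(k)$ preserves $U_1$ and annihilates $U_0$. Also $\Lambda=\frac12I$ on $U_1$, and $\Lambda$ preserves $U_0$.

By (15), $x_1\cdot\nabla Y_u=Y_{\rho(e)u}$. For $u\in U_1$ this says that $Y_u=w\cdot x_1$ for some $w$. These vectors $w$ form a subspace $H$, and (15) gives $LH\subseteq H$. For $u\in U_0$ it says that $\nabla Y_u\in N_e$. Let $x_2$ be the component of $x$ in the span of these gradients, and let $x_3$ be the remaining component.

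Take an orthonormal basis $(u_j)$ of $U_0$ and put
$$q=\tfrac12\sum_jY_{u_j}^2,\qquad h=\log p_0+T_e+q .$$
Then $q$ is a quadratic polynomial in $x_2$ with positive definite Hessian $K_0$. By (15),
$$\nabla(T_e+q)\cdot\nabla T_k=T_k,\qquad\nabla(T_e+q)\cdot\nabla Y_u=Y_{\Lambda u}.$$
Together with (16), this shows that $\nabla h\cdot\nabla T_k$ is constant and $\nabla h\cdot\nabla Y_u=0$. These are the stated conditions on $h$. The density $p_\theta\propto\exp(-T_{e+k}-Y_u-q+h)$ has the stated form.

If $G=\mathbb R^p$, the constant $x_1\cdot\nabla_{x_1}h$ is zero, as we see at $x_1=0$. So $h$ is constant along rays in $x_1$, and $h(x)=h(0,x_2,x_3)=h(0,0,x_3)$.

*Sufficiency.* The affine functions of $t$ form the span $\mathcal V$ of $1$, $x_1^\top Kx_1$, $w\cdot x_1$ and $v\cdot x_2$. This space is closed under $(f,f')\mapsto\nabla f\cdot\nabla f'$ and under $\Delta$. It is also closed under $f\mapsto\nabla b\cdot\nabla f$, because $b$ equals $h-\frac12x_2^\top K_0x_2$ modulo $\mathcal V$. So $A$ and $c$ are affine in $t$, and Lemma 5 applies. ∎

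## 7. Proof of Corollary 3

Let $\Pi$ be the orthogonal projection onto $L$ for the trace inner product.

**Part 1.** The score is $\frac12|Kx|^2-\operatorname{Tr}K$. Its derivative in the direction $B\in L$ is $x^\top(K\bullet B)x-\operatorname{Tr}B$. This is affine in $t=\frac12\Pi(xx^\top)$ exactly when $K\bullet B\in L$. Apply Lemma 5.

**Part 2.** For $n\ge p$ the sample second-moment matrix $V$ has a Lebesgue density, and the estimator $\check K(V)$ is a rational function of $V$. Suppose it equals the MLE with positive probability. Then the rational identity $\Pi(\check K(V)^{-1})=\Pi(V)$ holds on a set of positive measure, and hence wherever it is defined.

Now let the sample size grow. By consistency, $\check K$ is positive definite with probability tending to one, and it then solves the likelihood equation. So the score is efficient everywhere, and $L$ is a Jordan subalgebra by part 1.

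**Part 3.** If $\gamma L\gamma^\top$ is a Jordan subalgebra, apply Hyvärinen's score to $\gamma^{-\top}x$ and use part 1.

Conversely, suppose that the model is a Jordan family. Its parameter space contains no line, so $U=0$. After a congruence we may assume that $k=0$ corresponds to $K=I$. Then $K=I+\iota(k)$ for a linear bijection $\iota:J\to L$. Comparing the Taylor series of $-\frac12\log\operatorname{Det}(I+\iota(k))$ with that of (2) gives
$$\tfrac12\operatorname{Tr}\big(\iota(k)^j\big)=\sum_i\alpha_i\operatorname{tr}(k_i^j)\qquad(j\ge2).$$
Equip $J$ with the inner product $\sum_i\alpha_i\operatorname{tr}(h_i\circ k_i)$, and $\operatorname{Sym}(p)$ with $\frac12\operatorname{Tr}(KB)$.

- The case $j=2$ says that $\iota$ is an isometry.
- Differentiating the case $j=3$ gives $\iota(k^2)=\Pi(\iota(k)^2)$.
- The case $j=4$ says that $\iota(k)^2$ and $\iota(k^2)$ have the same norm.

Hence $\iota(k)^2\in L$ for all $k$, as required.

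A Jordan subalgebra contains the inverse of each of its invertible elements $K$. It therefore contains
$$BK^{-1}B=2B\bullet(B\bullet K^{-1})-B^2\bullet K^{-1}$$
for each of its elements $B$. Closure under $(B,K)\mapsto BK^{-1}B$ is invariant under congruence. If $I\in L$, taking $K=I$ shows that $L$ itself is a Jordan subalgebra.

For a graphical model, $I\in L$. The Jordan product of the basis matrices of two edges $ij$ and $jl$ has a nonzero $(i,l)$ entry. So $L$ is a Jordan subalgebra exactly when each component of the graph is complete. ∎

## 8. The hypotheses of Theorem 1 are sharp

**The number $d+1$ cannot be reduced.** Let $x\in\mathbb R^2$ be centred normal with concentration matrix $\operatorname{diag}(1+\theta,1-\theta)$, $|\theta|<1$. Here $t=\frac12(x_1^2-x_2^2)$, and Hyvärinen's score has $\psi_\theta=2t+\theta|x|^2$. It is efficient exactly at $\theta=0$. Adjoin $d-1$ independent normal location coordinates. The score is then efficient on a whole hyperplane. The family is not a Jordan family, because $\Theta=(-1,1)\times\mathbb R^{d-1}$ is not a translate of a cone.

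**The linear equations must come from a loss.** Let $t=(V,Y)$, with base measure $dv\,N(0,v)(dy)$ on $v>0$. Then $a(\theta)=-\log(\theta_1-\theta_2^2/2)$, and the likelihood equations are equivalent to the linear equations
$$\bar Y+\theta_2\bar V=0,\qquad\theta_1\bar V+\tfrac12\theta_2\bar Y=1 .$$
The parameter space is bounded by a parabola, so this is not a Jordan family. The symmetry of $A$ therefore cannot be dropped.
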